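# Homological dimensions and regularity over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramov and Foxby asked over which rings homological dimensions can be computed from arbitrary complexes of projective, flat or injective modules. For coherent rings the three questions are known to have the same answer, namely regularity. We answer the projective and flat questions for all rings. We then show that the injective question has a different answer. There is a countable ring over which every acyclic complex of projective modules, on either side, is contractible, while some acyclic complex of injective modules is not.

## 1. Introduction

Complexes are indexed homologically, and $\Sigma$ is the shift. For a module $M$ over a ring $R$, let $\operatorname{gr-id}M$ be the infimum of the integers $n$ such that $M$ is quasi-isomorphic to a complex $I$ of injective modules with $I_j=0$ for $j<-n$. The numbers $\operatorname{gr-pd}M$ and $\operatorname{gr-fd}M$ are defined analogously. The question of Avramov and Foxby [AF, 3.8] concerns the following conditions.

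* **(Inj)** $\operatorname{gr-id}M=\operatorname{id}M$ for every right $R$-module $M$.
* **(Proj)** $\operatorname{gr-pd}M=\operatorname{pd}M$ for every left $R$-module $M$.

We use freely the reformulations in [II, Propositions 2.1, 3.1, 3.3, 3.4], which are valid over every ring. Condition (Inj) holds if and only if every acyclic complex of injective right modules is contractible. Condition (Proj) is equivalent to each of the following statements about left modules:

* every acyclic complex of projectives is contractible;
* every complex of projectives is semi-projective;
* $\operatorname{gr-fd}M=\operatorname{fd}M$ for all $M$;
* every acyclic complex $F$ of flat modules is pure acyclic, that is, $M\otimes_RF$ is acyclic for every right module $M$.

In each case, equality of the dimensions for all modules implies equality for all complexes.

### Previous results

Iacob and Iyengar [II] proved that a right noetherian ring satisfies (Inj) exactly when it is right regular. They also proved that a right coherent ring satisfies (Proj) exactly when its finitely presented right modules have finite projective dimension. Gillespie and Iacob [GI] extended the injective statement to coherent rings.

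For arbitrary rings, the best result I know is due to Christensen, Estrada and Thompson [CET, Theorem 2.1]:
$$
\begin{gathered}\text{finitely generated right ideals}\\ \text{have finite flat dimension}\end{gathered}
\ \Longrightarrow\ \text{(Inj)}\ \Longrightarrow\ \text{(Proj)}\ \Longrightarrow\ \text{(FP)}. \tag{1.1}
$$
Here **(FP)** says that every right module of type $FP_\infty$ has finite projective dimension. A module is of type $FP_\infty$ if it has a resolution by finitely generated projectives. They reverse these implications when $R$ is right coherent. Emmanouil and Talelli [ET] treat (Proj) and (Inj) for group algebras of large hierarchically defined classes of groups.

### New results

The first theorem removes coherence altogether from [II, Theorem 1.2]. Write $(-)^+=\operatorname{Hom}_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. A complex $I$ is *pure-injective* if $I\to I^{++}$ is a split monomorphism of complexes.

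**Theorem A.** *For any ring $R$ the following are equivalent.*

1. *$R$ satisfies* (Proj).
2. *For every complex $Q=(\cdots\to Q_1\to Q_0\to0)$ of finitely generated free right modules, the chain map $Q\to H_0(Q)$ factors through a bounded complex of finitely generated free modules.*
3. *Every pure-injective acyclic complex of injective right modules is contractible.*

The main theorem shows that "pure-injective" cannot be deleted from (3). Thus the middle implication of (1.1) is strict.

**Theorem B.** *Over every field $k$ there is a unital algebra $R$ of countable dimension with the following properties.*

1. *$\operatorname{gr-pd}=\operatorname{pd}$ and $\operatorname{gr-fd}=\operatorname{fd}$ for all left modules and all right modules.*
2. *$\operatorname{gr-id}=\operatorname{id}$ for all left modules.*
3. *Some right module $M$ has $\operatorname{gr-id}M=0$ and $\operatorname{id}M=\infty$.*

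Finally, we compare these conditions with Vogel's notion of regularity for non-coherent rings [Bi]. A class of right modules is *exact* if it is closed under filtered colimits and has the two-out-of-three property for short exact sequences. The ring satisfies **(Vog)** if the only exact class containing $R$ is the class of all right modules. The first condition of (1.1) implies (Vog). The factorization property in Theorem A(2) comes from Vogel, who deduced it from (Vog); see [Bi, Lemma 6].

**Theorem C.**

1. *For every ring,* (Vog) *implies* (Inj).
2. *Over every field there is an algebra of countable dimension that satisfies* (Inj) *but not* (Vog).
3. *Suppose the only exact class containing the right modules of type $FP_\infty$ is the class of all right modules. Then* (Vog), (Inj), (Proj) *and* (FP) *are equivalent.*

The hypothesis of C(3) holds for right coherent rings and for rings of finite weak dimension. So C(3) extends the main theorem of [II] and its coherent version. Parts C(1) and C(3) follow quickly from known results; the substance of the paper is Theorems A, B and C(2). Together they give
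$$
\text{(Vog)}\ \Longrightarrow\ \text{(Inj)}\ \Longrightarrow\ \text{(Proj)}\iff\text{Vogel's factorization property},
$$
where neither single arrow can be reversed.

I do not obtain an intrinsic characterization of (Inj) for all rings, and both examples are noncommutative.

## 2. Proof of Theorem A

We shall use repeatedly that a complex $I$ is contractible if and only if $\operatorname{Hom}_R(M,I)$ is acyclic for every module $M$. For the nontrivial direction, test on $R$ and on the cycle modules of $I$.

**(1)$\Rightarrow$(2).** Put $M=H_0(Q)$ and let $\varepsilon\colon Q\to M$ be the canonical map. By (Proj), the complex $Q^*=\operatorname{Hom}_R(Q,R)$ is semi-projective. Hence a semi-free resolution $L\to Q^*$ is a homotopy equivalence. By induction on the semi-free filtration, $L$ is the directed union of the subcomplexes $L'$ spanned by finite subsets of its basis. Therefore
$$
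H_0\operatorname{Hom}_R(Q,M)\cong H_0(M\otimes_RQ^*)\cong\varinjlim H_0(M\otimes_RL').
$$
Choose $L'$ such that the class of $\varepsilon$ comes from $H_0(M\otimes_RL')$. Let $u\colon Q\to D=(L')^*$ be dual to $L'\to Q^*$. Since $M\otimes_RL'\cong\operatorname{Hom}_R(D,M)$, there is a chain map $w\colon D\to M$ with $wu$ homotopic to $\varepsilon$. As $Q_{-1}=0$, we have $wu=\varepsilon$.

**(2)$\Rightarrow$(3).** Let $I$ be as in (3), and put $h(B)=H_0\operatorname{Hom}_R(B,I)$ for a complex $B$. This functor has three properties.

* (a) It inverts quasi-isomorphisms of bounded complexes. Indeed, $\operatorname{Hom}_R(-,I)$ is exact, and a bounded acyclic complex has a finite filtration with contractible quotients.
* (b) It vanishes on bounded complexes of projectives, because $I$ is acyclic.
* (c) If $B=\varinjlim B_\lambda$ is a directed colimit, every nonzero element of $h(B)$ has nonzero restriction to some $B_\lambda$. Indeed, $h$ is a retract of the functor $H_0\operatorname{Hom}_R(-,I^{++})\cong H_0(-\otimes_RI^+)^+$, which turns directed colimits into limits.

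Suppose $I$ is not contractible. After shifting $I$, there are a module $M$ and an element $0\ne x\in h(M)$. By (c) we may take $M$ finitely presented. We construct complexes
$$
B^n=(C_n\to Q_{n-1}\to\cdots\to Q_0)
$$
and maps $\cdots\to B^1\to B^0=M$ such that each $C_n$ is finitely presented, each $Q_i$ is finitely generated free, and $x$ has nonzero restriction to every $B^n$.

Given $B^n$, choose a surjection $Q_n\to C_n$ with $Q_n$ finitely generated free. Its kernel $K$ is finitely generated. The map
$$
(K\to Q_n\to\cdots\to Q_0)\longrightarrow B^n
$$
is a quasi-isomorphism, so by (a) the restriction of $x$ to its source is nonzero. Write $K$ as a directed colimit of finitely presented modules mapping onto $K$. By (c), one of them can be taken as $C_{n+1}$.

The modules $Q_i$ form a complex $Q$ with $\operatorname{Coker}(Q_{n+1}\to Q_n)=C_n$ and $H_0(Q)=M$. By (2), the map $Q\to M$ factors through a bounded complex $D$ of finitely generated free modules. Choose $n$ with $D_i=0$ for $i>n$. Then $Q\to D$ factors through the surjection $Q\to B^n$, so $B^n\to M$ factors through $D$. By (b), $x$ restricts to zero on $B^n$. This is a contradiction.

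**(3)$\Rightarrow$(1).** Let $F$ be an acyclic complex of flat left modules. Then $F^+$ is an acyclic complex of injectives, and $F^+\to F^{+++}$ is split by the dual of $F\to F^{++}$. So $F^+$ is contractible. Since $(M\otimes_RF)^+\cong\operatorname{Hom}_R(M,F^+)$, the complex $F$ is pure acyclic. $\square$

## 3. Rings built from sequences of functors

The construction below makes the syzygy operation into a prescribed tensor functor. This idea is familiar from algebras with radical square zero; compare [Ch].

### Conventions

Fix a field $k$. An auxiliary *algebra* is a $k$-algebra $A$, not necessarily unital, with a countable family of orthogonal idempotents such that $A=\bigoplus_{p,q}e_pAe_q$. Its right modules are required to satisfy $U=\bigoplus_pU(p)$, where $U(p)=Ue_p$. The same applies to left modules and bimodules. The modules $h_p=e_pA$ are projective generators.

We write $\mathsf D(A)$ for the unbounded derived category of right modules. It is generated by the $h_p$ as a localizing subcategory. For an $A$–$B$-bimodule $N$ and a $B$-module $J$, the notation $\operatorname{Hom}_B(N,J)$ means the $A$-module $\bigoplus_p\operatorname{Hom}_B(e_pN,J)$.

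If $A$ has finite global dimension on both sides, then complexes of injectives are semi-injective and complexes of flat modules are semi-flat. The proof is the same as for unital rings. Dimension shifting shows that an acyclic complex of injective (respectively, flat) modules has injective (respectively, flat) cycles, and one applies this to the cone of a resolution.

### Chains and their rings

A *chain* consists of algebras $A_0,A_1,\dots$, each of finite left and right global dimension, and $A_{n-1}$–$A_n$-bimodules $N_n$ for $n\ge1$. Put $N_0=0$. Let
$$
\Phi_n=-\otimes^{\mathbf L}_{A_{n-1}}N_n\colon\ \mathsf D(A_{n-1})\to\mathsf D(A_n),
$$
and let $\Psi_n=\mathbf R\operatorname{Hom}_{A_n}(N_n,-)$ be its right adjoint.

Form the trivial extension $\Lambda=(\bigoplus_nA_n)\ltimes N$, where $N=\bigoplus_nN_n$ and $N^2=0$. The *ring of the chain* is the unital ring $R=k1\oplus\Lambda$.

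**Proposition 3.1.** *Let $R$ be the ring of a chain.*

* (a) *Suppose that every sequence of coproduct-preserving homological functors $\chi_n\colon\mathsf D(A_n)\to\mathrm{Ab}$ with $\chi_{n-1}\cong\chi_n\Phi_n$ is zero. Then $R$ satisfies* (Proj).
* (b) *$R$ satisfies* (Inj) *if and only if every sequence of objects $Z_n\in\mathsf D(A_n)$ with $Z_{n-1}\cong\Psi_nZ_n$ is zero.*
* (c) *$R^{\mathrm{op}}$ satisfies* (Inj).
* (d) *Suppose $A_0\neq0$, and that $H_i(U)\ne0$ implies $H_i(\Phi_nU)\neq0$ for all $i,n,U$. Then $R$ does not satisfy* (Vog).

*Proof.* Say that the idempotents of $A_n$ have level $n$. For a right $R$-module $M$, let $M|_n$ be the $A_n$-module $\bigoplus Me_p$, summed over level $n$. We regard $A_n$-modules as $R$-modules through the quotient map $\Lambda\to A_n$. There are exact sequences
$$
0\to N_n\to\bigoplus_{p\text{ of level }n-1}e_pR\to A_{n-1}\to0, \tag{3.1}
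$$
$$
0\to N_n\to\bigoplus_{q\text{ of level }n}Re_q\to A_n\to0, \tag{3.2}
$$
of $A_{n-1}$–$R$-bimodules and $R$–$A_n$-bimodules, respectively.

The module $k=R/\Lambda$ has projective dimension at most one on each side. The filtration $MN\subseteq M\Lambda\subseteq M$ gives the following principle, which also holds for left modules:

$(*)$ A class of $R$-modules contains every module if it is closed under direct sums and extensions and contains $k$ and all $A_n$-modules, for all $n$.

**(a)** Let $F$ be an acyclic complex of flat left $R$-modules. Then $E_n=A_n\otimes_RF$ is a complex of flat left $A_n$-modules, hence semi-flat. Tensoring (3.1) with $F$ gives
$$
E_{n-1}\cong\Sigma(N_n\otimes_{A_n}E_n)
$$
in the derived category of left $A_{n-1}$-modules. So the functors $\chi_n(U)=H_{-n}(U\otimes_{A_n}E_n)$ satisfy $\chi_{n-1}\cong\chi_n\Phi_n$, and therefore vanish.

Thus $M\otimes_RF=M\otimes_{A_n}E_n$ is acyclic for every $A_n$-module $M$. Also $k\otimes_RF$ is acyclic, since $k$ has finite projective dimension. By $(*)$, $F$ is pure acyclic.

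**(b)** Suppose all such sequences $(Z_n)$ are zero, and let $I$ be an acyclic complex of injective right $R$-modules. Define complexes of $A_n$-modules by $J_n(p)=\operatorname{Hom}_R(e_pA_n,I)$. This construction is right adjoint to the exact inclusion of $A_n$-modules into $R$-modules. So $J_n$ is a complex of injectives, hence semi-injective. By (3.1) there is an exact sequence
$$
0\to J_{n-1}\to I|_{n-1}\to\operatorname{Hom}_{A_n}(N_n,J_n)\to0 .
$$
Hence $\Psi_nJ_n\cong\Sigma J_{n-1}$. The hypothesis, applied to $Z_n=\Sigma^{-n}J_n$, shows that each $J_n$ is acyclic and so contractible. Therefore $\operatorname{Hom}_R(M,I)=\operatorname{Hom}_{A_n}(M,J_n)$ is acyclic for every $A_n$-module $M$. The complex $\operatorname{Hom}_R(k,I)$ is also acyclic. By $(*)$, $I$ is contractible.

Conversely, let $(Z_n)$ be a nonzero sequence. Choose semi-injective complexes $J_n\simeq\Sigma^nZ_n$ and quasi-isomorphisms
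$$
\theta_n\colon\operatorname{Hom}_{A_n}(N_n,J_n)\to\Sigma J_{n-1}.
$$
The exact functor $(-)|_n$ on $\Lambda$-modules has a right adjoint $J\mapsto J^\natural$, which preserves injectives. The module $J^\natural$ equals $J$ at level $n$, equals $\operatorname{Hom}_{A_n}(N_n,J)$ at level $n-1$, and is zero elsewhere.

By adjunction, $\theta_n$ gives a chain map $\theta_n^\natural\colon J_n^\natural\to\Sigma J_{n-1}^\natural$. Two consecutive such maps compose to zero, because $J_n^\natural|_{n-2}=0$. Hence $I=\prod_nJ_n^\natural$, with differential $\partial+\theta^\natural$, is a complex of injective $\Lambda$-modules. It is acyclic, since $I|_{n-1}$ is a shifted cone of $\theta_n$. It is not contractible, since $\operatorname{Hom}_\Lambda(e_pA_n,I)=J_n(p)$ has nonzero homology for some $n$ and $p$.

Finally, the exact functor $M\mapsto M\Lambda$ from $R$-modules to $\Lambda$-modules has the right adjoint $U\mapsto\prod_pU(p)$, the module of all $\Lambda$-linear maps $\Lambda\to U$. This adjoint is exact and preserves injectives, and $(\prod_pU(p))\Lambda\cong U$. It therefore sends $I$ to a noncontractible acyclic complex of injective $R$-modules.

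**(c)** Every left $A_n$-module has finite projective dimension over $R$. For projective $A_n$-modules this follows from (3.2) and induction on $n$. The general case follows because $A_n$ has finite global dimension.

If $I$ is an acyclic complex of injective left modules, then $\operatorname{Hom}_R(M,I)$ is acyclic whenever $M$ has finite projective dimension. Now apply $(*)$.

**(d)** Put $t_n(M)=M\otimes^{\mathbf L}_RA_n\in\mathsf D(A_n)$. By (3.2) we have $t_0(M)=M|_0$, and there are triangles
$$
\Phi_nt_{n-1}(M)\to M|_n\to t_n(M)\to .
$$
Let $\mathcal C$ be the class of modules $M$ with $H_it_n(M)=0$ for all $i>0$ and all $n$. It contains $R$ and is closed under filtered colimits, extensions and kernels of epimorphisms.

Let $M$ be the cokernel of a monomorphism between members of $\mathcal C$. Then $H_it_n(M)=0$ for $i\ge2$ and all $n$. So $H_1\Phi_nt_{n-1}(M)\cong H_2t_n(M)=0$, and the hypothesis gives $H_1t_{n-1}(M)=0$. Thus $\mathcal C$ is exact. It does not contain the $R$-module $A_0$, because $t_1(A_0)\cong\Sigma\Phi_1A_0$ has nonzero $H_1$. $\square$

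**Lemma 3.2.** *Let $C$ be a two-term complex of $A$–$B$-bimodules. Up to a shift, the functor $-\otimes_A^{\mathbf L}C$ is a composite $\mathsf D(A)\to\mathsf D(B')\to\mathsf D(B)$ of two derived tensor functors given by bimodules. Here $B'$ is the algebra of triangular $2\times2$ matrices over $B$.*

*Proof.* A right $B'$-module is a homomorphism of right $B$-modules. So $C$ can be viewed as a single $A$–$B'$-bimodule, which gives the first functor. The cokernel functor from $B'$-modules to $B$-modules preserves colimits, so it is tensor product with a bimodule. Projective $B'$-modules are monomorphisms, so the left derived functor of the cokernel is the mapping cone. Take this as the second functor. $\square$

This factorization preserves finiteness of global dimension and countability of dimension over $k$.

## 4. Proof of Theorem B

We construct a chain that has a nonzero compatible sequence of objects but no nonzero compatible sequence of homological functors. The categories will be generated by certain modules $V$, each an increasing union of submodules $W_j$. The functors kill the inclusions $W_j\to V$ one at a time, which forces compatible homological functors to vanish. Maps out of $V$ can nevertheless survive as $\lim^1$ classes.

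Write $\operatorname{Hom}^*(U,Y)=\bigoplus_m\operatorname{Hom}_{\mathsf D(A)}(U,\Sigma^mY)$. Call a morphism $f$ *$Y$-null* if $\operatorname{Hom}^*(f,Y)=0$. Call a module $W$ *pointwise finite* if every $W(p)$ is finite-dimensional.

### 4.1. Killing one morphism

The functor in the next lemma is a variant of a mutation functor.

**Lemma 4.1.** *Let $f\colon W\to V$ be a homomorphism of right $A$-modules, with $W$ pointwise finite. There is a functor $\Theta\colon\mathsf D(A)\to\mathsf D(A)$, given by derived tensor product with a two-term complex of bimodules, and a natural map $\epsilon\colon\Theta\to\mathrm{id}$, with the following properties.*

1. *The cone of each $\epsilon_U$ is a coproduct of shifts of $V$.*
2. *If $\operatorname{Hom}^*(U,W)=0$, then $\epsilon_U$ is an isomorphism.*
3. *If $\operatorname{Hom}^*(V,W)=0$, then $\Theta f=0$.*
4. *If $f$ is $Y$-null, then $Y$ is a direct summand of $\Theta^\rho Y$, where $\Theta^\rho$ is the right adjoint of $\Theta$.*

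*Proof.* Let $W^\vee=\bigoplus_p\operatorname{Hom}_k(W(p),k)$, a left $A$-module. We have
$$
e_p(W^\vee\otimes_kV)e_q=\operatorname{Hom}_k(W(p),V(q)).
$$
Define a bimodule map $\eta\colon A\to W^\vee\otimes_kV$ by $\eta(a)(w)=f(wa)$ for $a\in e_pAe_q$ and $w\in W(p)$. Regard $\eta$ as a complex in degrees $0$ and $-1$, and let $\Theta$ be derived tensor product with it. There are natural triangles
$$
\Theta U\xrightarrow{\ \epsilon_U\ }U\xrightarrow{\ \eta_U\ }(U\otimes^{\mathbf L}_AW^\vee)\otimes_kV\to .
$$
This gives (1). Since $W$ is pointwise finite, the $k$-dual of $U\otimes_A^{\mathbf L}W^\vee$ is $\mathbf R\operatorname{Hom}_A(U,W)$. This gives (2).

Let $\mathrm{ev}\colon W\otimes^{\mathbf L}_AW^\vee\to W\otimes_AW^\vee\to k$ be evaluation. Since $\eta(e_p)(w)=f(w)$, we have $(\mathrm{ev}\otimes1)\eta_W=f$. Hence $\epsilon_V\circ\Theta f=f\circ\epsilon_W=0$, and (3) follows from (2).

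For (4), take $Y$ semi-injective. As $W$ is pointwise finite, $\Theta^\rho Y$ is the cone of
$$
W\otimes_k\operatorname{Hom}_A(V,Y)\to Y,\qquad w\otimes\varphi\mapsto\varphi(f(w)).
$$
This map factors through $1_W\otimes\operatorname{Hom}_A(f,Y)$. The map $\operatorname{Hom}_A(f,Y)$ of complexes of vector spaces is zero on homology, so it is null-homotopic. The displayed map is therefore null-homotopic, and its cone has $Y$ as a summand. $\square$

### 4.2. Adding one coordinate

Let $\mathbb N=\{0,1,\dots\}$. Let $B$ be the path algebra whose right modules are the towers of vector spaces
$$
U(0)\leftarrow U(1)\leftarrow U(2)\leftarrow\cdots .
$$
Put $A_n=B^{\otimes n}$, with $A_0=k$, and $\mathsf D_n=\mathsf D(A_n)$. A path algebra has a projective bimodule resolution of length one. So $A_n$ has global dimension at most $n$ on both sides. We write $\boxtimes$ for the external tensor product over $k$.

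Let $X$ be the constant tower with value $k$. Let $L_j\subset X$ be the subtower equal to $k$ in positions $0,\dots,j$ and zero elsewhere. Then $L_j$ is the projective module $h_j$, and $X=\bigcup_jL_j$.

The functor $\iota=-\boxtimes X\colon\mathsf D_{n-1}\to\mathsf D_n$ has a right adjoint $\Gamma$, with
$$
(\Gamma Y)(p)=\mathbf R\operatorname{Hom}(h_p\boxtimes X,Y)=\mathbf R\!\lim_jY(p,j).
$$
Here $\mathbf R\lim$ is the homotopy fibre of $1-\mathrm{shift}$ on the product. The derived limit of a constant tower is its value, so the unit $Y\to\Gamma\iota Y$ is an isomorphism.

**Lemma 4.2.** *Let $G$ be a pointwise finite $A_{n-1}$-module and let $Y\in\mathsf D_{n-1}$. There is $Y'\in\mathsf D_n$ such that $\Gamma Y'\cong Y$ and every inclusion $G\boxtimes L_j\to G\boxtimes X$ is $Y'$-null.*

*Proof.* Take $Y$ semi-injective. Choose a graded space $C$ of cycles in $\operatorname{Hom}(G,Y)$ that maps isomorphically onto the homology. Evaluation is a chain map $e\colon G\otimes_kC\to Y$.

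Let $K$ be the tower of graded spaces $K(j)=\prod_{i\ge j}C$, with the inclusions as transition maps. On $\prod_jK(j)$, the map $(x_j)_j\mapsto(x_j-x_{j+1})_j$ is bijective. Its inverse is $(y_j)_j\mapsto(\sum_{l\ge j}y_l)_j$, where the sums are finite in each coordinate. Hence $\mathbf R\lim K=0$. Since $G$ is pointwise finite, it follows that $\Gamma(G\boxtimes K)=0$.

Extend the summation map $\bigoplus_{i\ge0}C\to C$ arbitrarily to a graded linear map $s\colon K(0)\to C$. Then $s(K(j))=C$ for every $j$. The maps $e\circ(1\otimes s|_{K(j)})$ define a chain map $G\boxtimes K\to Y\boxtimes X$. Let $Y'$ be its cone. The composite $Y\to\Gamma\iota Y\to\Gamma Y'$ is then an isomorphism.

By adjunction, every morphism $G\boxtimes X\to\Sigma^mY'$ is therefore of the form
$$
G\boxtimes X\xrightarrow{\ \varphi\boxtimes X\ }\Sigma^mY\boxtimes X\to\Sigma^mY'
$$
for some homogeneous $\varphi\in C$. The functor $-\boxtimes L_j$ is left adjoint to evaluation at $j$. So the restriction of this morphism to $G\boxtimes L_j$ corresponds to
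$$
G\xrightarrow{\ \varphi\ }\Sigma^mY\to\Sigma^m\operatorname{cone}\big(G\otimes_kK(j)\to Y\big).
$$
Since $s(K(j))=C$, the map $\varphi$ lifts to $\Sigma^m(G\otimes_kK(j))$. The composite is therefore zero. $\square$

### 4.3. The order of the operations

Put $T_0=X$, and $T_i=L_i/L_{i-1}$ for $i\ge1$. Let $\mathcal V$ be the countable set of finitely supported sequences $v=(v_1,v_2,\dots)$ in $\mathbb N$. If $v$ is supported in $\{1,\dots,n\}$, put
$$
T^n(v)=T_{v_1}\boxtimes\cdots\boxtimes T_{v_n},
$$
with $T^0(0)=k$. Then $\iota T^n(v)=T^{n+1}(v)$.

*The modules $T^n(v)$ generate $\mathsf D_n$ as a localizing subcategory.* Indeed, $X/L_j$ is an increasing union of finite extensions of the $T_i$ with $i>j$. So $L_j$ lies in the localizing subcategory generated by the $T_i$, $i\geq 0$. Apply this to one coordinate at a time in $h_p=L_{p_1}\boxtimes\cdots\boxtimes L_{p_n}$.

For $c\ge1$ and $j\ge0$, put
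$$
\sigma(c,j)=2^j(2c-1).
$$
This is a bijection onto the positive integers. It is strictly increasing in $j$, and $\sigma(c,j)\ge c$. Choose a sequence $v^1,v^2,\dots$ in $\mathcal V$, in which every element of $\mathcal V$ occurs, such that
$$
v^d_c=j+1\quad\Longrightarrow\quad\sigma(c,j)<d. \tag{4.1}
$$
Such a sequence exists. A fixed $v$ satisfies (4.1) in every sufficiently late position $d$. So we can list $\mathcal V$ at a sufficiently sparse set of positions and put the zero sequence in all other positions. Note that (4.1) gives $v^d_c=0$ for $c\ge d$.

For $1\le c\le n$, put $V^n_c=T^n(v^c)$. Its $c$-th factor is $X$. Let $W^n_{c,j}$ be obtained by replacing that factor by $L_j$, and let
$$
f^n_{c,j}\colon W^n_{c,j}\to V^n_c
$$
be the inclusion. These modules are pointwise finite, and
$$
V^n_c=\bigcup_jW^n_{c,j},\qquad \iota f^n_{c,j}=f^{n+1}_{c,j}.
$$

**Lemma 4.3.** *Let $n=\sigma(c,j)$ and $d\le n$. Then $\operatorname{Hom}^*(U,W^n_{c,j})=0$ for $U=V^n_d$, and also for $U=W^n_{d,i}$ whenever $\sigma(d,i)>n$.*

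*Proof.* By (4.1) we have $v^d_c\ne j+1$. Also $\sigma(c,i)>n$ forces $i>j$. So the $c$-th factor $U_c$ of $U$ is one of the following:

* $L_i$ with $i>j$;
* $X$;
* $T_i$ with $i\ge1$ and $i\ne j+1$.

In each case $\operatorname{Hom}^*(U_c,L_j)=0$. In the first case this is because $L_j(i)=0$. The second case follows, since $X$ is the homotopy colimit of the $L_i$ with $i>j$. In the third case $L_j(i)\to L_j(i-1)$ is bijective.

Reorder the factors to write $U=U'\boxtimes U_c$ and $W^n_{c,j}=W'\boxtimes L_j$. The objects $E\in\mathsf D_{n-1}$ with $\operatorname{Hom}^*(E\boxtimes U_c,W'\boxtimes L_j)=0$ form a localizing subcategory. For $E=h_p$ this group is $W'(p)\otimes_k\operatorname{Hom}^*(U_c,L_j)=0$. So the subcategory is all of $\mathsf D_{n-1}$, and in particular contains $U'$. $\square$

For $n=\sigma(c,j)$, let $\Theta_n$ be the functor that Lemma 4.1 attaches to $f^n_{c,j}$. Define
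$$
\Phi_n=\Theta_n\iota\colon\mathsf D_{n-1}\to\mathsf D_n,
$$
with right adjoint $\Psi_n=\Gamma\Theta_n^\rho$. The functor $\iota$ takes semi-projective complexes to semi-flat ones. Hence $\Phi_n$ is derived tensor product with a two-term complex of bimodules, and these have countable dimension.

### 4.4. Compatible homological functors vanish

**Proposition 4.4.** *Let $\chi_n\colon\mathsf D_n\to\mathrm{Ab}$ be coproduct-preserving homological functors with $\chi_{n-1}\cong\chi_n\Phi_n$. Then every $\chi_n$ is zero.*

*Proof.* Replacing $\chi_n$ by $\bigoplus_{m\in\mathbb Z}\chi_n\Sigma^m$, we may assume that the objects killed by $\chi_n$ form a localizing subcategory.

Fix $c\le n$, and let $j$ be so large that $m=\sigma(c,j)>n$. For $n<l<m$, Lemmas 4.3 and 4.1(2) give isomorphisms of arrows
$$
\Phi_lf^{l-1}_{c,j}=\Theta_lf^l_{c,j}\cong f^l_{c,j}.
$$
Lemmas 4.3 and 4.1(3) give $\Phi_mf^{m-1}_{c,j}=\Theta_mf^m_{c,j}=0$. Thus $\Phi_m\cdots\Phi_{n+1}f^n_{c,j}=0$, and so $\chi_n(f^n_{c,j})=0$.

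The module $V^n_c$ is the homotopy colimit of the $W^n_{c,j}$. So the maps $\chi_n(f^n_{c,j})$ induce an isomorphism $\varinjlim_j\chi_n(W^n_{c,j})\to\chi_n(V^n_c)$. Therefore
$$
\chi_n(V^n_c)=0\qquad(1\le c\le n). \tag{4.2}
$$

By (4.2) and Lemma 4.1(1), for every $n\geq1$ and $U\in\mathsf D_{n-1}$ we have
$$
\chi_{n-1}(U)\cong\chi_n(\Theta_n\iota U)\cong\chi_n(\iota U).
$$
Now let $v$ be supported in $\{1,\dots,n\}$. Choose $c$ with $v=v^c$, and $m\ge\max(n,c)$. Then
$$
\chi_n(T^n(v))\cong\chi_m(T^m(v))=\chi_m(V^m_c)=0 .
$$
The $T^n(v)$ generate $\mathsf D_n$, so $\chi_n=0$. $\square$

### 4.5. A compatible sequence of objects survives

**Proposition 4.5.** *There are objects $Z_n\in\mathsf D_n$ with $Z_{n-1}\cong\Psi_nZ_n$ and $Z_0\neq0$.*

*Proof.* Put $Y_0=k$. Given $Y_{n-1}$, apply Lemma 4.2 with $G=T^{n-1}(v^n)$ to obtain $Y_n$ with $\Gamma Y_n\cong Y_{n-1}$.

Every $f^n_{c,j}$ is $Y_n$-null. For $c=n$ this is Lemma 4.2. For $c<n$ it follows by induction, because
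$$
\operatorname{Hom}^*(\iota f^{n-1}_{c,j},Y_n)\cong\operatorname{Hom}^*(f^{n-1}_{c,j},Y_{n-1}).
$$
By Lemma 4.1(4), $Y_n$ is a summand of $\Theta_n^\rho Y_n$. Applying $\Gamma$ gives
$$
\Psi_nY_n\cong Y_{n-1}\oplus C_{n-1}
$$
for some $C_{n-1}\in\mathsf D_{n-1}$. Put
$$
Z_n=Y_n\oplus\prod_{m\ge n}\Psi_{n+1}\cdots\Psi_mC_m ,
$$
where the factor for $m=n$ is $C_n$. Since $\Psi_n$ preserves products,
$$
\Psi_nZ_n\cong Y_{n-1}\oplus C_{n-1}\oplus\prod_{m\ge n}\Psi_n\cdots\Psi_mC_m\cong Z_{n-1}.
$$
Finally, $Y_0=k$ is a summand of $Z_0$. $\square$

### 4.6. End of the proof

Factor each $\Phi_n$, up to a shift, as in Lemma 3.2. This gives a chain with algebras $A_0,A_1',A_1,A_2',A_2,\dots$. Let $R$ be its ring, which has countable dimension over $k$.

Consider a compatible sequence of homological functors on this chain, as in Proposition 3.1(a). After suitable shifts, its terms on the categories $\mathsf D_n$ satisfy the hypothesis of Proposition 4.4, so they vanish. Each remaining term factors through the next one, so it vanishes too. Hence $R$ satisfies (Proj).

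By Proposition 3.1(c), $R^{\mathrm{op}}$ satisfies (Inj), and so it satisfies (Proj) by (1.1). This proves parts (1) and (2) of Theorem B.

Shift the objects of Proposition 4.5 suitably, and fill in the intermediate places by applying right adjoints. This gives a nonzero compatible sequence of objects for the new chain. By Proposition 3.1(b), there is a noncontractible acyclic complex $I$ of injective right $R$-modules.

Put $E=\prod_iI_i$ and $M=\prod_i\operatorname{Ker}\partial_i$. Then $E$ is injective, $M$ is not injective, and there is an exact sequence
$$
0\to M\to E\to M\to0 .
$$
Splicing gives a complex $\cdots\to E\to E\to0$ in degrees $\ge0$ that is quasi-isomorphic to $M$. So $\operatorname{gr-id}M=0$. On the other hand, $\operatorname{Ext}^i_R(-,M)\cong\operatorname{Ext}^1_R(-,M)\ne0$ for all $i\ge1$. So $\operatorname{id}M=\infty$. $\square$

## 5. Proof of Theorem C

**(1)** Let $I$ be an acyclic complex of injective right modules. Let $\mathcal W$ be the class of modules $M$ with $\operatorname{Hom}_R(M,I)$ acyclic. It contains $R$, has the two-out-of-three property, and is closed under direct sums.

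Let $M$ be a filtered colimit of members of $\mathcal W$. The standard simplicial resolution $P\to M$ of the colimit lies in degrees $\ge0$, and its terms are direct sums of members of $\mathcal W$. The complex $\operatorname{Hom}_R(P,I)$ is the limit of the surjective tower of acyclic complexes $\operatorname{Hom}_R(P_{\le n},I)$, so it is acyclic.

The cone of $P\to M$ is pure acyclic, because this resolution commutes with tensor products. By a theorem of Šťovíček [St, Theorem 5.4], every chain map from a pure acyclic complex to a complex of pure-injective modules is null-homotopic. Hence $\operatorname{Hom}_R(M,I)\simeq\operatorname{Hom}_R(P,I)$, and $M\in\mathcal W$.

So $\mathcal W$ is exact. Under (Vog) it contains every module, and $I$ is contractible.

**(2)** Let $B_m$ be the quotient of $B$ by its first $m$ arrows. It is again a path algebra. Its modules are sequences $(U(i))_{i\ge0}$ with maps $U(i+1)\to U(i)$ only for $i\ge m$. Put $A_0=k$ and
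$$
A_n=B_{n-1}\otimes\cdots\otimes B_1\otimes B_0 .
$$
Then $A_n=\bar A_{n-1}\otimes B_0$, where $\bar A_{n-1}=B_{n-1}\otimes\cdots\otimes B_1$ is a quotient of $A_{n-1}$, factor by factor. Let $N_n=\bar A_{n-1}\boxtimes X$, and let $R$ be the ring of this chain. Thus $\Phi_n$ is derived base change along $B_m\to B_{m+1}$ in each coordinate, followed by $-\boxtimes X$.

Derived base change along $B_m\to B_{m+1}$ in one coordinate replaces $U(m)$ by the cone of $U(m+1)\to U(m)$. It leaves the other $U(i)$ unchanged. This preserves nonvanishing of $H_d$. Indeed, if $H_dU(i)=0$ for all $i\ne m$, then $H_dU(m)$ embeds in $H_d$ of the cone. The functor $-\boxtimes X$ also preserves nonvanishing of $H_d$. By Proposition 3.1(d), $R$ does not satisfy (Vog).

Now suppose $Z_{n-1}\cong\Psi_nZ_n$ for all $n\ge1$. Let $a\colon h_{(p,j)}\to h_{(p,j+1)}$ be the map of $A_n$-modules given by the arrow in the last coordinate. The functors $\Phi_l$ act factor by factor on external products of flat modules, and this arrow is zero in $B_{j+1}$. Hence
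$$
\Phi_{n+j+1}\cdots\Phi_{n+1}(a)=0 .
$$
By adjunction, $a$ is $Z_n$-null. So all transition maps of the tower $(Z_n(p,j))_j$ vanish on homology, and
$$
Z_{n-1}(p)\cong\mathbf R\!\lim_jZ_n(p,j)=0 .
$$
By Proposition 3.1(b), $R$ satisfies (Inj).

**(3)** By part (1) and (1.1), it suffices to show that (FP) implies (Vog). An exact class containing $R$ contains all flat modules, by Lazard's theorem. So it contains all modules of finite projective dimension. Under (FP) it contains all modules of type $FP_\infty$, and hence, by hypothesis, every module. $\square$
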